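\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.76]{geometry}
\usepackage{enumitem}
\setlist{nosep}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\BR}{BR}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Admissible and perfect equilibria in Bayesian games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every finite game has a perfect, and hence an admissible, equilibrium. This paper shows that both conclusions fail in Bayesian games with finitely many actions and absolutely continuous information. We give a two-player game with private values, affine payoffs and a positive analytic density whose unique equilibrium is weakly dominated. We then determine exactly which information structures guarantee an admissible equilibrium, a perfect equilibrium, and an equilibrium that is undominated ex ante. Two applications are presented. A signaling game with two messages, three responses, compact type spaces and continuous payoffs may have no weak perfect Bayesian equilibrium. Games with polynomial payoffs and a polynomial density always have a perfect equilibrium.
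\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In applications of game theory, equilibria in weakly dominated strategies are routinely discarded. For finite games the practice is justified by the theorem of Selten (1975): a trembling-hand perfect equilibrium always exists, and it is admissible.\footnote{Existence and admissibility are both among the requirements that Kohlberg and Mertens (1986) place on a solution concept.} Most models of private information, however, have a continuum of types. Milgrom and Weber (1985) and Balder (1988) showed that such games have equilibria when the prior is absolutely continuous with respect to the product of its marginals.\footnote{Without that condition an equilibrium may not exist, even with finitely many actions; see Simon (2003) and Hellman (2014).} Bajoori, Flesch and Vermeulen (2016) extended Selten's concept to Bayesian games, type by type, and proved existence for countable type spaces. To our knowledge it has remained open whether every Milgrom--Weber game with finitely many actions has a perfect equilibrium in this sense, or even an admissible one.\footnote{He, Sun and Xu (2026) prove existence under increasing differences and supermodularity. They also give a game with no admissible \emph{monotone} equilibrium, but that game has a non-monotone perfect equilibrium. With a continuum of \emph{actions}, admissible equilibria are known not to exist in general; see Simon and Stinchcombe (1995).} The purpose of this paper is to answer both questions, and to find the exact conditions on information under which existence holds.

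Both answers are negative, as the following game shows. There are two players, with types $t_1,t_2\in[1,2]$. The joint density is proportional to $e^{\theta t_1t_2}$ for some $\theta>0$, so the types are affiliated. Player~1 chooses a row and player~2 a column of Table~\ref{tab:game}. Neither player's payoff depends on the other's type. Call this game $G_\theta$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc}
 & $L$ & $R$ & $D$\\ \hline
$a$ & $1,\ -t_2$ & $-1,\ t_2$ & $0,\ -3$\\
$b$ & $-1,\ t_2$ & $1,\ -t_2$ & $0,\ -3$\\
$c$ & $0,\ 1$ & $0,\ -1$ & $1,\ -3$
\end{tabular}
\caption{The game $G_\theta$}
\label{tab:game}
\end{table}

The upper left block is matching pennies. It is an equilibrium for every type of player~1 to mix $a$ and $b$ equally, and for every type of player~2 to mix $L$ and $R$ equally. This equilibrium is not admissible, because $c$ does as well as $\frac12a+\frac12b$ against $L$ and $R$ and does better against $D$. With finitely many types there would be another equilibrium that avoids the dominated mixture. Here there is none. Any use of $c$ pushes player~2 towards $L$, and to keep all his types indifferent the push must be offset by an imbalance between $a$ and $b$. The offsetting imbalance has to solve an integral equation, and that equation has no solution. We show in Subsection~\ref{sec:ex-main} that the dominated equilibrium is the only one, however weak the correlation is.

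The example also shows where Selten's argument stops. Perturbed games still have equilibria, and a subsequence of them converges weakly to an equilibrium. A given type, however, may use $a$ along one subsequence and $b$ along another. The weak limit then mixes two actions that are never best responses to the same tremble. Existence can be restored by removing the oscillation or by undoing the mixing, and which remedy is available depends on the information structure.

Theorem~\ref{thm:char} gives a complete account. Call a player \emph{exposed} if her payoffs, weighted by the density, are allowed to distinguish infinitely many events about the type of some opponent. Only the types of exposed players matter. An admissible equilibrium is guaranteed if and only if, off its atoms, the type of each exposed player always contains more information than is relevant to her opponents. A perfect equilibrium is guaranteed if and only if each exposed player has essentially countably many types. An equilibrium that is undominated ex ante is guaranteed if and only if each exposed player has essentially finitely many types.

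We give two applications. The first concerns perfect Bayesian equilibrium, for which no general existence theorem is available in infinite games; see Myerson and Reny (2020) for the difficulties. The standard counterexamples rely on a continuum of actions or on a failure of absolute continuity.\footnote{For the former, see Harris, Reny and Robson (1995) and Manelli (1996).} Theorem~\ref{thm:signal} shows that neither is needed: a signaling game with two messages, three responses, independent types and continuous payoffs has no weak perfect Bayesian equilibrium. The second application is positive. If the payoffs and the density are polynomials, a perfect equilibrium exists. Thus the exponential in $G_\theta$ cannot be replaced by any of its Taylor polynomials.

Section~\ref{sec:model} sets out the model and states the main results. Section~\ref{sec:examples} solves $G_\theta$ and presents the three games behind the necessity parts of Theorem~\ref{thm:char}. Section~\ref{sec:appl} contains the applications. The remaining proofs are in Section~\ref{sec:proofs}.

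\section{Admissible and perfect equilibria}
\label{sec:model}

We describe the class of games in Subsection~\ref{sec:basic} and the refinements in Subsection~\ref{sec:refine}. The results are stated in Subsection~\ref{sec:results}.

\subsection{Some basic definitions}
\label{sec:basic}

There are $n\ge2$ players. Player $i$ has a finite action set $A_i$ and a probability space of types $(T_i,\cT_i,\lambda_i)$. Write $A=\prod_iA_i$, $T=\prod_iT_i$ and $\lambda_{-i}=\bigotimes_{j\ne i}\lambda_j$. The common prior has marginals $\lambda_i$ and has a density $q$ with respect to $\bigotimes_i\lambda_i$. Player $i$'s payoff $u_i\colon A\times T\to\bR$ is bounded and measurable. We call such an object a \emph{game}, and we call $w_i=u_iq$ the \emph{density-weighted payoff}.

A \emph{strategy} is a measurable map $\sigma_i$ from $T_i$ to the set $\Delta(A_i)$ of mixed actions. Strategies that agree almost everywhere are identified. A strategy is \emph{completely mixed} if $\sigma_i(a_i|t_i)>0$ for all $a_i$ and almost all $t_i$. The interim payoff is
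\[
V_i(a_i,t_i;\sigma_{-i})=\sum_{a_{-i}}\int w_i(a_i,a_{-i},t_i,t_{-i})\prod_{j\ne i}\sigma_j(a_j|t_j)\dif\lambda_{-i}(t_{-i}),
\]
extended linearly to mixed actions. We discard the null set of types for which $q(t_i,\cdot)$ does not integrate to one. The ex ante payoff is $U_i(\sigma)=\int V_i(\sigma_i(t_i),t_i;\sigma_{-i})\dif\lambda_i$. Let $\BR_i(t_i;\sigma_{-i})\subseteq A_i$ be the set of maximizers of $V_i(\cdot,t_i;\sigma_{-i})$.

A profile $\sigma$ is an \emph{equilibrium} if $\supp\sigma_i(t_i)\subseteq\BR_i(t_i;\sigma_{-i})$ for every $i$ and almost all $t_i$. We use the theorem of Milgrom and Weber (1985), in the form given by Balder (1988) for arbitrary type spaces: \emph{every game has an equilibrium}.

\subsection{Admissibility and perfection}
\label{sec:refine}

\begin{defn}[Admissibility]
A mixed action $\alpha\in\Delta(A_i)$ is \emph{weakly dominated at $t_i$} if there is $\beta\in\Delta(A_i)$ with $V_i(\beta,t_i;\rho_{-i})\ge V_i(\alpha,t_i;\rho_{-i})$ for all strategy profiles $\rho_{-i}$, with strict inequality for some $\rho_{-i}$. An equilibrium $\sigma$ is \emph{admissible} if, for every $i$ and almost all $t_i$, $\sigma_i(t_i)$ is not weakly dominated at $t_i$. It is \emph{ex ante admissible} if no $\sigma_i$ is weakly dominated by another strategy in the normal form with payoffs $U_i$.
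\end{defn}

\begin{defn}[Perfection]
\label{defn:perfect}
An equilibrium $\sigma$ is \emph{perfect} if there are completely mixed profiles $\sigma^k$ such that, for every $i$ and almost all $t_i$,
\begin{enumerate}[label=(\roman*)]
\item $\sigma_i^k(t_i)\to\sigma_i(t_i)$, and
\item $\supp\sigma_i(t_i)\subseteq\BR_i(t_i;\sigma^k_{-i})$ for all sufficiently large $k$.
\end{enumerate}
\end{defn}

Definition~\ref{defn:perfect} is the concept of Bajoori, Flesch and Vermeulen (2016), specialized to finite action sets; He, Sun and Xu (2026) use it for pure strategies. Every perfect equilibrium is admissible, by Lemma~\ref{lem:positive} below.

Some authors require only that dominated \emph{pure} actions receive probability zero. That weaker requirement can always be met, by the usual limit argument.

\begin{prop}
\label{prop:weak}
Every game has an equilibrium in which almost every type uses only pure actions that are not weakly dominated. If each player has at most two actions, this equilibrium is admissible.
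\end{prop}

\subsection{Information frames and main results}
\label{sec:results}

Our first theorem shows that Proposition~\ref{prop:weak} does not extend to mixtures of three actions.

\begin{thm}
\label{thm:example}
For every $\theta>0$, the game $G_\theta$ has a unique equilibrium. In it, almost every type of player~1 plays a weakly dominated mixed action. Hence $G_\theta$ has no admissible equilibrium and no perfect equilibrium.
\end{thm}

To characterize existence we separate a player's information from the part of it that concerns her opponents, following He and Sun (2019).

\begin{defn}[Information frame]
A \emph{frame} is a list $(T_i,\cT_i,\cF_i,\lambda_i)_{i=1}^n$, where $(T_i,\cT_i,\lambda_i)$ is a probability space and $\cF_i$ is a countably generated sub-$\sigma$-algebra of $\cT_i$. A game is \emph{on the frame} if it has these type spaces and each $w_i(a,\cdot)$ is measurable with respect to $\cT_i\otimes\bigotimes_{j\ne i}\cF_j$.
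\end{defn}

Every game is on some frame. With independent private values one may take each $\cF_i$ to be trivial.

A $\sigma$-algebra is \emph{essentially finite} if it has finitely many members modulo null sets. Otherwise it contains a partition of the space into countably infinitely many sets of positive measure. Player $i$ is \emph{exposed} if $\cF_j$ is not essentially finite for some $j\ne i$. Up to a null set, $T_i$ is the disjoint union of countably many atoms of $\cT_i$ and an atomless part $T_i^c$. Consider three successively stronger conditions on player $i$.
\begin{enumerate}[label=(P\arabic*)]
\item Every measurable $E\subseteq T_i^c$ of positive measure has a measurable subset that does not agree, up to a null set, with any set $E\cap F$, $F\in\cF_i$.\footnote{That is, on $T_i^c$ the $\sigma$-algebra $\cT_i$ is nowhere equivalent to $\cF_i$. He and Sun (2019) use this condition, under the name of coarser inter-player information, to characterize the existence of pure-strategy equilibria.}
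\item $\cT_i$ is purely atomic, that is, $\lambda_i(T_i^c)=0$.
\item $\cT_i$ is essentially finite.
\end{enumerate}

\begin{thm}
\label{thm:char}
Fix a frame.
\begin{enumerate}[label=(\arabic*)]
\item Every game on the frame has an admissible equilibrium if and only if every exposed player satisfies \textup{(P1)}.
\item Every game on the frame has a perfect equilibrium if and only if every exposed player satisfies \textup{(P2)}.
\item Every game on the frame has an ex ante admissible equilibrium if and only if every exposed player satisfies \textup{(P3)}.
\end{enumerate}
When the condition fails, there is a counterexample with independent types and at most three actions per player in part~\textup{(1)}, and at most two actions per player in parts~\textup{(2)} and~\textup{(3)}.
\end{thm}

If payoffs are unrestricted, then $\cF_i=\cT_i$ and (P1) is the same as (P2). If two players have infinitely many types, all players are exposed. Theorem~\ref{thm:char} therefore has the following immediate consequence.

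\begin{coro}
\label{coro:borel}
Fix type spaces $(T_i,\cT_i,\lambda_i)$ with countably generated $\sigma$-algebras. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every game with these type spaces has an admissible equilibrium.
\item Every game with these type spaces has a perfect equilibrium.
\item Either all the $\cT_i$ are purely atomic, or all but at most one of them are essentially finite.
\end{enumerate}
\end{coro}

So, unless payoffs are restricted, the countability assumption of Bajoori, Flesch and Vermeulen (2016) can be dropped only when a single player has infinitely many types.

\begin{rmk}
There are existence theorems on general type spaces for refinements defined through weak limits of perturbed or approximate equilibria; see Carbonell-Nicolau (2021), Fabbri and Moroni (2024), and Greinecker, Meier and Podczeck (2026). Our results are consistent with them. Any refinement of equilibrium that is nonempty on $G_\theta$ must select the dominated equilibrium, so none can guarantee admissibility.

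The sufficiency proof for Theorem~\ref{thm:char}(1) uses a technique from games with a continuum of players. Each player is allowed her own subsequence of perturbed equilibria, as in Rath (1998) and Chen, Qiao, Sun and Sun (2019). As in the latter paper, a mixed limit is then replaced by a pure profile with the same aggregate, each of whose actions is a best response along some subsequence. Here types take the place of players, and (P1) makes the replacement possible.
\end{rmk}

\section{Examples}
\label{sec:examples}

Subsection~\ref{sec:ex-main} proves Theorem~\ref{thm:example}. The other three subsections give the games that prove necessity in Theorem~\ref{thm:char}. In those subsections we fix a frame and relabel the players so that player~1 is exposed, $\cF_2$ is not essentially finite, and player~1 violates the relevant condition. Let $S_1,S_2,\ldots\in\cF_2$ be a partition of $T_2$ into sets of positive measure. Types are independent, and any further players have a single action and zero payoffs.

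\subsection{The game of Section~\ref{sec:intro} revisited}
\label{sec:ex-main}

Let $\sigma$ be an equilibrium of $G_\theta$. Action $D$ is strictly dominated by $L$, so it is not used. Put
\[
y=\sigma_1(a|\cdot)-\sigma_1(b|\cdot),\qquad z=\sigma_1(c|\cdot),\qquad x=\sigma_2(L|\cdot)-\sigma_2(R|\cdot).
\]
Define $X(r)=\int_1^2e^{\theta rs}x(s)\dif s$, and define $Y$ and $Z$ from $y$ and $z$ in the same way. These are entire functions. Each vanishes identically only if the underlying function is zero almost everywhere, because its derivatives at $0$ determine all the moments of that function.

Up to a positive factor depending on her type, type $t_1$ earns $X(t_1)$, $-X(t_1)$ and $0$ from $a$, $b$ and $c$. In the same sense, type $t_2$ earns $Z(t_2)-t_2Y(t_2)$ from $L$ and the negative of this from $R$.

\paragraph{Player 2 mixes equally.} Suppose that $x$ is not zero almost everywhere. Then $X$ has finitely many zeros in $[1,2]$, so $z=0$ and $y=\sgn X$ almost everywhere. Thus $Z=0$, and optimality for player~2 gives $xY=-|Y|$ almost everywhere. By Fubini's theorem,
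\[
0<\int_1^2|X|=\int_1^2yX=\int_1^2xY=-\int_1^2|Y|\le0,
\]
a contradiction. Hence $x=0$ almost everywhere.

\paragraph{Player 1 mixes $a$ and $b$ equally.} Almost every type of player~2 now uses both $L$ and $R$, so
\[
Z(r)=rY(r)
\]
for almost all $r\in[1,2]$. Both sides are entire, so the identity holds for all $r$. At $r=0$ it gives $\int_1^2z=0$, and hence $z=0$ almost everywhere. Then $Y$ vanishes identically, and $y=0$ almost everywhere.

Conversely, $x=y=z=0$ with $D$ unused is an equilibrium. The mixed action $\frac12a+\frac12b$ earns $0$ against every column and is weakly dominated by $c$ at every type. This proves Theorem~\ref{thm:example}.\footnote{Matching pennies with private information was used to rule out pure-strategy equilibria by Radner and Rosenthal (1982) and by Khan, Rath and Sun (1999).}

\subsection{A game without an admissible equilibrium when (P1) fails}

Suppose that player~1 violates (P1). Then there is a set $E\subseteq T_1^c$ of positive measure whose measurable subsets all agree, up to null sets, with sets $E\cap F$, $F\in\cF_1$. Since $\cF_1$ is countably generated, it is generated by a single function $\psi\colon T_1\to[0,1]$. Put $\kappa_m=\int_{T_1\setminus E}\psi^m\dif\lambda_1$.

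Let $A_1=\{a,b,c\}$ and $A_2=\{L,R,D\}$. Let $\chi$ equal $1$ at $a$ and $L$, $-1$ at $b$ and $R$, and $0$ at $c$ and $D$. For $t_2\in S_m$, set
\begin{align*}
u_1&=\begin{cases}\psi(t_1)^m\chi(a_1)\chi(a_2)+\ind[a_1=c,\ a_2=D],&t_1\in E,\\ \ind[a_1=a],&t_1\notin E,\end{cases}\\
u_2&=\chi(a_2)\bigl(\ind[a_1=c]-\psi(t_1)^m\chi(a_1)+\kappa_m\bigr)-\ind[a_2=D].
\end{align*}
This game is on the frame.

\begin{claim}
\label{claim:1}
In every equilibrium, almost every type in $E$ plays $\frac12a+\frac12b$, which is weakly dominated by $c$.
\end{claim}

\subsection{A two-action game without a perfect equilibrium when (P2) fails}

Suppose that $E=T_1^c$ has positive measure, and let $P=\lambda_1(\cdot\,|E)$. The atomless space $(E,P)$ carries independent standard normal variables $\xi_1,\xi_2,\ldots$. After changing them on a null set, $M=\sum_m2^{-m}(1+|\xi_m|)$ is finite everywhere on $E$. Put $\eta_m=2^{-m}$ and $r_m=(\sum_{l\ge m}\eta_l^2)^{1/2}$, and let $\Phi$ be the standard normal distribution function.

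Let $A_1=\{a,b\}$ and $A_2=\{\In,\Out\}$. For $t_2\in S_m$, set
\begin{align*}
u_1&=\begin{cases}\ind[a_1=a,\ a_2=\In]\,2^{-m}\bigl(\xi_m(t_1)-\eta_m\bigr)/M(t_1),&t_1\in E,\\ \ind[a_1=b],&t_1\notin E,\end{cases}\\
u_2&=\ind[a_2=\In]\bigl(\lambda_1(E)\Phi(-2r_m)-\ind[a_1=a]\bigr).
\end{align*}
The payoffs are bounded. Since $u_2$ does not depend on $t_1$, the game is on the frame whatever $\cF_1$ is. It has an admissible equilibrium by Proposition~\ref{prop:weak}.

\begin{claim}
\label{claim:2}
This game has no perfect equilibrium.
\end{claim}

\subsection{A two-action game without an ex ante admissible equilibrium when (P3) fails}

Suppose that $T_1$ is partitioned into measurable sets $E_1,E_2,\ldots$ of positive measure. Put $\delta_m=\sum_{l>m}\lambda_1(E_l)$. Let $d_m$ equal $\delta_m/2$ on $E_1\cup\cdots\cup E_m$ and $-1$ elsewhere. Let $A_1=\{a,b\}$ and $A_2=\{\In,\Out\}$. For $t_2\in S_m$, set
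\[
u_1=\ind[a_1=a,\ a_2=\In]\,d_m(t_1),\qquad u_2=\ind[a_2=\In]\bigl(\ind[a_1=b]-2\delta_m\bigr).
\]
This game is also on the frame.

\begin{claim}
\label{claim:3}
In every equilibrium, almost every type of player~1 plays $a$. This strategy is weakly dominated ex ante by the strategy of always playing $b$.
\end{claim}

\section{Applications: Signaling games and games of finite rank}
\label{sec:appl}

\subsection{A signaling game without a perfect Bayesian equilibrium}
\label{sec:signal}

A mixture that is weakly dominated in the normal form can be strictly dominated at an information set. We use this to show that the existence theorem of Kreps and Wilson (1982) also fails under the Milgrom--Weber assumptions.

Nature draws a sender's type $s$, a receiver's type $t$, and a state $\omega\in\{-1,1\}$ that nobody observes. The sender observes $s$ and chooses $\In$ or $\Out$. After $\Out$, both players get $0$. After $\In$, the receiver observes $t$ and chooses $a$, $b$ or $c$. He earns
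\[
\omega\ \text{ from }a,\qquad-\omega\ \text{ from }b,\qquad\tfrac12\ \text{ from }c.
\]

The receiver's type is uniform on $[0,1]$ and independent of the sender's. The sender's types form the countable set
\[
S=\{(m,k,e): m,k\text{ integers},\ 1\le k\le m,\ e\in\{-1,1\}\}.
\]
We call $m$ the \emph{level} of a type. Each type of level $m$ has probability $p_m=C\,100^{-m}/m!$, where $C$ is a normalizing constant. Given $s=(m,k,e)$ and $t$, the state equals
\[
h_m(t)=(-1)^{\lfloor\sqrt m\,t\rfloor}
\]
with probability $9/10$. After $\In$, type $(m,k,e)$ earns
\[
\frac1m\Bigl(t^kg_e(\text{response})-\frac4{\sqrt m}\Bigr),\qquad\text{where } g_e(a)=e,\quad g_e(b)=-e,\quad g_e(c)=1.
\]

Finally, add to $S$ a point at infinity, which has prior probability zero and earns $0$. The type spaces are then compact and metrizable, and all payoffs are continuous. The law of $(\omega,s,t)$ has a density between $1/9$ and $9$ with respect to the product of its marginals.

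A \emph{weak perfect Bayesian equilibrium} consists of a Nash equilibrium and, for each $t$, a belief about $(\omega,s)$ after $\In$. The response of almost every receiver type must be optimal for his belief, and beliefs must follow Bayes' rule if $\In$ has positive probability. Otherwise they are unrestricted and may vary with $t$.

\begin{thm}
\label{thm:signal}
This signaling game has a unique Nash equilibrium, up to null sets. In it, the response of almost every receiver type to $\In$ is optimal for no belief. Hence the game has no weak perfect Bayesian equilibrium.
\end{thm}

It follows that no definition of sequential equilibrium can refine Nash equilibrium, make each type optimize against some belief at each information set, and exist in all games of this kind. In particular, with the state integrated out, the game belongs to the class of Greinecker, Meier and Podczeck (2026). Their sequential equilibria exist but cannot in general be supported by beliefs. The density in our example is not continuous, and Theorem~\ref{thm:signal} makes no claim about continuous positive densities on compact type spaces.

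\subsection{Games of finite rank}

Say that player $i$ has \emph{finite rank} if, for each $a\in A$, the function $w_i(a,\cdot)$ agrees almost everywhere with a finite sum of products $\prod_j\psi_j(t_j)$, where $\psi_j\in L^1(\lambda_j)$.

\begin{prop}
\label{prop:rank}
If every player has finite rank, then the game has an equilibrium that is both perfect and ex ante admissible.
\end{prop}

The hypothesis holds when the type spaces are boxes in Euclidean spaces and the payoffs and the Lebesgue density of the prior are polynomials in the types. It also holds with private values when the types are independent conditional on a hidden variable that takes finitely many values. In particular, the game of Table~\ref{tab:game} has a perfect equilibrium if $\theta=0$, or if $e^{\theta t_1t_2}$ is replaced by any partial sum of its power series.

\section{Technical preparation and proofs}
\label{sec:proofs}

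\subsection{Some technical background}

We regard the strategies of player $i$ as a convex, weakly compact subset of $L^2(\lambda_i;\bR^{A_i})$. Strategies are uniformly bounded, so integration against an $L^1$ function is weakly continuous on this set.

\begin{lem}
\label{lem:positive}
Let $\sigma_{-i}$ be completely mixed. If $\beta$ weakly dominates $\alpha$ at $t_i$, then $V_i(\beta,t_i;\sigma_{-i})>V_i(\alpha,t_i;\sigma_{-i})$. The same holds for ex ante dominance and $U_i$. In particular, a mixed action supported on $\BR_i(t_i;\sigma_{-i})$ is not weakly dominated at $t_i$.
\end{lem}

\begin{proof}
In both cases the payoff difference is a function $\Psi(\rho_{-i})\ge0$ that is not identically zero. With the other strategies fixed, its dependence on $\rho_j$ has the form $\int\sum_{a_j}\rho_j(a_j|t_j)h(a_j,t_j)\dif\lambda_j$.

Suppose that $\Psi(\sigma_{-i})=0$. Then the completely mixed strategy $\sigma_j$ minimizes this integral, so $h(a_j,t_j)$ is independent of $a_j$ for almost all $t_j$. Hence $\Psi$ remains zero when $\sigma_j$ is replaced by any $\rho_j$. Replacing the strategies one at a time shows that $\Psi$ vanishes identically, a contradiction.
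\end{proof}

The next lemma is a form of the lexicographic representation of sequences in Blume, Brandenburger and Dekel (1991).

\begin{lem}
\label{lem:signs}
Every sequence $(p^k)$ in $\bR^d$ has a subsequence along which, for every $v\in\bR^d$, the sign of $p^k\cdot v$ is eventually constant.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. If $p^k=0$ infinitely often, take that subsequence. Otherwise pass to a subsequence with $p^k/|p^k|\to p$. This settles every $v$ with $p\cdot v\ne0$. For $v\in p^\perp$, apply the induction hypothesis to the projections of the $p^k$ onto $p^\perp$.
\end{proof}

The third lemma is a standard purification result; compare Dynkin and Evstigneev (1976) and He and Sun (2019). We include the short proof.

\begin{lem}
\label{lem:purify}
Suppose that player $i$ satisfies \textup{(P1)}, and let $\sigma_i$ be a strategy. There is a strategy $\sigma_i'$ that is pure on $T_i^c$, equals $\sigma_i$ elsewhere, and satisfies $\supp\sigma_i'(t_i)\subseteq\supp\sigma_i(t_i)$ almost everywhere and $\bE[\sigma_i'|\cF_i]=\bE[\sigma_i|\cF_i]$.
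\end{lem}

\begin{proof}
The strategies with all these properties except purity form a nonempty, convex, weakly compact set. Let $\sigma_i'$ be an extreme point. If it is not pure on $T_i^c$, then two actions $a\ne b$ both have probability at least some $\varepsilon>0$ on a set $E\subseteq T_i^c$ of positive measure.

Take $E_0\subseteq E$ as in (P1). Put $g=\bE[\ind_{E_0}|\cF_i]/\bE[\ind_E|\cF_i]$, with $0/0=0$, and $f=\ind_{E_0}-g\ind_E$. Then $|f|\le\ind_E$ and $\bE[f|\cF_i]=0$. Moreover $f$ is not zero almost everywhere, since otherwise $E_0$ would agree with $E\cap\{g=1\}$. Shifting probability $\pm\varepsilon f$ from $b$ to $a$ gives two distinct members of the set with midpoint $\sigma_i'$, a contradiction.
\end{proof}

The last lemma converts convergence of finitely many integrals into convergence of strategies. It is a version for mixed actions of the openness of vector measures proved by Samet (1984). We drop the player's index.

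\begin{lem}
\label{lem:lift}
Let $\Lambda\tau=\int\sum_a\tau(a|t)\psi(a,t)\dif\lambda$, where each $\psi(a,\cdot)$ is integrable with values in $\bR^d$. Let $\sigma$ be a strategy, and let $\tau^k$ be completely mixed strategies with $\Lambda\tau^k\to\Lambda\sigma$. Then there are completely mixed strategies $\hat\tau^k$ with $\Lambda\hat\tau^k=\Lambda\tau^k$ and $\hat\tau^k\to\sigma$ in $L^1$.
\end{lem}

\begin{proof}
Let $K=\{\tau:\Lambda\tau=\Lambda\sigma\}$. For each action $a$, the essential union of the sets $\{\tau(a|\cdot)>0\}$, $\tau\in K$, is attained by countably many members of $K$. A countable convex combination therefore gives $\sigma^*\in K$ such that each $\tau\in K$ satisfies $\supp\tau(t)\subseteq\supp\sigma^*(t)$ almost everywhere. Let $\Sigma^*\supseteq K$ be the set of all strategies with this support property. Let $C=\Lambda(\Sigma^*)-\Lambda\sigma$, a compact convex set, and let $W$ be its linear span.

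The set $C$ contains a ball in $W$ with center $0$ and some radius $r>0$. Otherwise there is a nonzero $p\in W$ such that $\sigma^*$ maximizes $p\cdot\Lambda\tau$ over $\Sigma^*$. Then $p\cdot\psi(a,t)$ is constant in $a\in\supp\sigma^*(t)$ for almost all $t$. So $p$ is orthogonal to $C$, which is impossible.

Put $\beta^k(a|t)=\tau^k(a|t)\ind[a\notin\supp\sigma^*(t)]$ and $m^k(t)=\sum_a\beta^k(a|t)$. Every weak limit point of $(\tau^k)$ lies in $K$, so $\int m^k\dif\lambda\to0$. For $\tau\in\Sigma^*$ define the strategy
\[
Q^k\tau=\beta^k+(1-m^k)\tau.
\]
Then $Q^k\sigma\to\sigma$ in $L^1$, and $\tau^k\in Q^k(\Sigma^*)$. Let $C^k=\{\Lambda Q^k\tau-\Lambda Q^k\sigma:\tau\in\Sigma^*\}$. Since
\[
\Lambda Q^k\tau-\Lambda Q^k\sigma=\Lambda\bigl(m^k\sigma+(1-m^k)\tau\bigr)-\Lambda\sigma,
\]
the compact convex sets $C^k$ lie in $W$ and converge to $C$ in the Hausdorff metric. Comparing support functions shows that, for large $k$, $C^k$ contains the ball in $W$ with center $0$ and radius $r/2$.

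The vector $e^k=\Lambda\tau^k-\Lambda Q^k\sigma$ lies in $C^k\subseteq W$ and tends to $0$. For large $k$ we can therefore write $e^k=\delta_k(\Lambda Q^k\rho^k-\Lambda Q^k\sigma)$, with $\rho^k\in\Sigma^*$ and $\delta_k=2|e^k|/r\to0$. The strategies $\bar\tau^k=(1-\delta_k)Q^k\sigma+\delta_kQ^k\rho^k$ satisfy $\Lambda\bar\tau^k=\Lambda\tau^k$ and converge to $\sigma$ in $L^1$. Take $\hat\tau^k=(1-\frac1k)\bar\tau^k+\frac1k\tau^k$ for large $k$, and $\hat\tau^k=\tau^k$ for the remaining $k$.
\end{proof}

\subsection{Limits of perturbed equilibria}
\label{sec:limits}

Fix a game. Let $\nu_i$ be the uniform distribution on $A_i$, and let $\varepsilon_k=1/(k+1)$. Consider the game in which each player's chosen action is replaced, with probability $\varepsilon_k$ and independently across players, by a draw from $\nu_i$. It has an equilibrium $\tau^k$. The profile given by $\sigma_i^k=(1-\varepsilon_k)\tau_i^k+\varepsilon_k\nu_i$ is completely mixed, and
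\begin{equation}
\label{eq:br}
\supp\tau_i^k(t_i)\subseteq\BR_i(t_i;\sigma^k_{-i})\quad\text{for almost all }t_i.
\end{equation}

If player $i$ has finite rank, then outside a null set of types
\begin{equation}
\label{eq:rank}
V_i(a_i,t_i;\rho_{-i})=p_i(\rho_{-i})\cdot\varphi_i(a_i,t_i)\quad\text{for all }a_i\text{ and }\rho_{-i},
\end{equation}
where $p_i$ and $\varphi_i$ take values in some $\bR^d$ and $\varphi_i(a_i,\cdot)$ is integrable. Indeed, use one coordinate for each product $\prod_j\psi_j$ in the expansion of each $w_i(a',\cdot)$, $a'\in A$. In that coordinate, $\varphi_i$ is $\ind[a_i=a_i']\psi_i(t_i)$ and $p_i$ is $\prod_{j\ne i}\int\psi_j\rho_j(a_j'|\cdot)\dif\lambda_j$.

Pass to a subsequence along which $\tau_i^k$, and hence $\sigma_i^k$, converges weakly to a strategy $\sigma_i$ for every $i$. Pass to a further subsequence along which the conclusion of Lemma~\ref{lem:signs} holds for $p_i(\sigma^k_{-i})$, for every player $i$ of finite rank. We keep this sequence and its limit $\sigma$ fixed. Call a type $t_i$ \emph{settled} if $\supp\sigma_i(t_i)\subseteq\BR_i(t_i;\sigma^k_{-i})$ for all large $k$.

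\begin{lem}
\label{lem:limit}
The following statements hold for every player $i$.
\begin{enumerate}[label=(\alph*)]
\item For almost all $t_i$, each action in $\supp\sigma_i(t_i)$ lies in $\BR_i(t_i;\sigma_{-i}^k)$ for infinitely many $k$, and also in $\BR_i(t_i;\sigma_{-i})$. In particular, $\sigma$ is an equilibrium.
\item On an atom of $\cT_i$, almost every type is settled and satisfies $\sigma_i^k(t_i)\to\sigma_i(t_i)$.
\item If player $i$ has finite rank, almost every type of player $i$ is settled.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $a_i$ and $l$, and let $N=\{t_i:\tau_i^k(a_i|t_i)=0\text{ for all }k\ge l\}$. Weak convergence gives $\int_N\sigma_i(a_i|\cdot)\dif\lambda_i=0$. Taking the union over $l$ and using \eqref{eq:br} proves the first assertion.

The functions $\prod_{j\ne i}\sigma_j^k(a_j|t_j)$ are uniformly bounded. Their integrals over each measurable rectangle converge to those of $\prod_{j\ne i}\sigma_j(a_j|t_j)$, so the same holds against each function in $L^1(\lambda_{-i})$. Thus $V_i(\cdot,t_i;\sigma_{-i}^k)\to V_i(\cdot,t_i;\sigma_{-i})$, which gives the second assertion.

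(b) Strategies are almost everywhere constant on an atom, and weak convergence implies convergence of these constants. An action used by $\sigma_i$ on the atom is therefore used by $\tau_i^k$ for all large $k$. Now apply \eqref{eq:br}.

(c) By \eqref{eq:rank} and the choice of subsequence, the sign of the payoff difference between any two actions is eventually constant at each type. So $\BR_i(t_i;\sigma^k_{-i})$ is eventually constant, and (a) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
The first statement follows from Lemmas~\ref{lem:limit}(a) and~\ref{lem:positive}. If a proper mixture of a player's only two actions is weakly dominated, then one of the two actions weakly dominates the other. This gives the second statement.
\end{proof}

\begin{lem}
\label{lem:perfect}
Suppose that almost every type of every player is settled. Suppose also that, for each player $j$ who violates \textup{(P2)}, there are $\psi_{j1},\psi_{j2},\ldots\in L^1(\lambda_j)$ with the following property.
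\begin{enumerate}
\item[$(*)$] For each $i\ne j$ and almost every $t_i$, the payoffs $V_i(\cdot,t_i;\rho_{-i})$ depend on $\rho_j$ only through finitely many of the vectors $\int\psi_{jl}\rho_j\dif\lambda_j\in\bR^{A_j}$. The finite set may depend on $t_i$, but not on $\rho_{-i}$.
\end{enumerate}
Then $\sigma$ is perfect.
\end{lem}

\begin{proof}
Let $J$ be the set of players who violate (P2). For $j\in J$, put $\Lambda_{jm}\rho_j=(\int\psi_{jl}\rho_j\dif\lambda_j)_{l\le m}$. For each $m$ we have $\Lambda_{jm}\sigma_j^k\to\Lambda_{jm}\sigma_j$ as $k\to\infty$. By Lemma~\ref{lem:lift}, there are indices $k_1<k_2<\cdots$ and completely mixed strategies $\hat\sigma_j^m$ such that
\[
\Lambda_{jm}\hat\sigma_j^m=\Lambda_{jm}\sigma_j^{k_m}\quad\text{and}\quad\|\hat\sigma_j^m-\sigma_j\|_1\le2^{-m}\qquad\text{for all }j\in J.
\]
For $j\notin J$, put $\hat\sigma_j^m=\sigma_j^{k_m}$.

Then $\hat\sigma_j^m\to\sigma_j$ almost everywhere for every $j$. For $j\in J$ this holds because the $L^1$ errors are summable, and for $j\notin J$ it is Lemma~\ref{lem:limit}(b). Applying $(*)$ to one player at a time gives $V_i(\cdot,t_i;\hat\sigma^m_{-i})=V_i(\cdot,t_i;\sigma^{k_m}_{-i})$ for almost every $t_i$ and all $m$ large enough, depending on $t_i$. Since almost every type is settled, the sequence $(\hat\sigma^m)$ satisfies Definition~\ref{defn:perfect}.
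\end{proof}

\begin{lem}
\label{lem:exante}
If player $i$ has finite rank or satisfies \textup{(P3)}, then $\sigma_i$ is not weakly dominated ex ante.
\end{lem}

\begin{proof}
Let $\rho_i$ be any strategy. By Lemma~\ref{lem:positive}, it suffices to find $k$ with $U_i(\rho_i,\sigma^k_{-i})\le U_i(\sigma_i,\sigma^k_{-i})$. Under (P3) there are finitely many atoms, so every large $k$ works by Lemma~\ref{lem:limit}(b).

In the finite rank case, consider the convex set
\[
K=\{v\in\bR^d:p_i(\sigma^k_{-i})\cdot v\le0\text{ for all large }k\}.
\]
By Lemma~\ref{lem:limit}(c), the integrable function $v(t_i)=\sum_{a_i}\bigl(\rho_i(a_i|t_i)-\sigma_i(a_i|t_i)\bigr)\varphi_i(a_i,t_i)$ takes values in $K$ almost everywhere. A convex subset of $\bR^d$, closed or not, contains the mean of any integrable random vector with values in it.\footnote{If the mean lay outside the set, some hyperplane through the mean would have the set on one side. The random vector would lie in that hyperplane almost surely, and one concludes by induction on the dimension.} Hence $\int v\dif\lambda_i\in K$. By \eqref{eq:rank}, this is the required inequality for large $k$.
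\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

Necessity, and the last sentence of the theorem, follow from Claims~\ref{claim:1}--\ref{claim:3}, which are proved in Subsection~\ref{sec:claims}. For sufficiency, fix a game on the frame and construct $\sigma$ as in Subsection~\ref{sec:limits}.

An essentially finite $\cF_j$ is generated, up to null sets, by a finite partition into sets of positive measure, which we call its \emph{cells}. If player $i$ is not exposed, then $w_i(a,\cdot)$ is almost everywhere a function of $t_i$ and of the cells containing the other players' types. Thus \emph{a player who is not exposed has finite rank}.

\paragraph{(1)} For each exposed player $i$, take $\sigma_i'$ from Lemma~\ref{lem:purify}. For the other players, put $\sigma_i'=\sigma_i$. The function $w_i(a,t_i,\cdot)$ is $\bigotimes_{j\ne i}\cF_j$-measurable and $\lambda_{-i}$ is a product measure. So $V_i$ depends on each opponent's strategy only through its conditional expectation given $\cF_j$. Hence $V_i(\cdot,t_i;\sigma'_{-i})=V_i(\cdot,t_i;\sigma_{-i})$. Supports have not grown, so $\sigma'$ is an equilibrium.

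Almost every type falls into one of two cases. If the player is not exposed, or the type lies in an atom, then $\sigma_i'(t_i)=\sigma_i(t_i)$ and the type is settled, by Lemma~\ref{lem:limit}(b,c). Otherwise $\sigma_i'(t_i)$ is a single action in $\supp\sigma_i(t_i)$, and Lemma~\ref{lem:limit}(a) applies to it. In both cases $\sigma_i'(t_i)$ is supported on $\BR_i(t_i;\sigma^k_{-i})$ for some $k$. By Lemma~\ref{lem:positive}, $\sigma'$ is admissible.

\paragraph{(2)} Each player has finite rank or satisfies (P2), so almost every type is settled. It remains to check $(*)$ in Lemma~\ref{lem:perfect}. Let $j$ violate (P2). Then $j$ is not exposed, so $\cF_l$ is essentially finite for every $l\ne j$.

If $\cF_j$ is also essentially finite, the indicators of its cells satisfy $(*)$. Otherwise every $i\ne j$ is exposed, and hence satisfies (P2). Fix $i\ne j$, a profile $a\in A$, an atom of $\cT_i$, and a cell of $\cF_l$ for each $l\ne i,j$. On the product of these sets with $T_j$, the function $w_i(a,\cdot)$ agrees almost everywhere with an integrable function of $t_j$ alone. There are countably many such functions in all, and only finitely many for each atom of $\cT_i$. They satisfy $(*)$. Hence $\sigma$ is perfect.

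\paragraph{(3)} Each player has finite rank or satisfies (P3). By Lemma~\ref{lem:exante}, $\sigma$ is ex ante admissible. \qed

\subsection{Proofs of the claims in Section~\ref{sec:examples}}
\label{sec:claims}

\begin{proof}[Proof of Claim~\ref{claim:1}]
Let $\mu$ be the image under $\psi$ of the restriction of $\lambda_1$ to $E$. By the choice of $E$, every measurable function on $E$ agrees almost everywhere with a Borel function of $\psi$. The measure $\mu$ has no atoms, since if $\mu(\{r\})>0$ then $E\cap\{\psi=r\}$ would be an atom of $\cT_1$ inside $T_1^c$.

Fix an equilibrium, and define $x$, $y$ and $z$ as in Subsection~\ref{sec:ex-main}. Types outside $E$ play $a$. Action $D$ is not used, because it earns $-1$ while $\frac12L+\frac12R$ earns $0$. Put
\[
x_m=\int_{S_m}x\dif\lambda_2,\qquad X(r)=\sum_{m\ge1}x_mr^m,\qquad H_m=\int_Ez\dif\lambda_1-\int_E\psi^my\dif\lambda_1,
\]
and note that $\sum_m|x_m|\le1$. A type $t_1\in E$ earns $X(\psi(t_1))$, $-X(\psi(t_1))$ and $0$ from $a$, $b$ and $c$. A type in $S_m$ earns $H_m$ from $L$ and $-H_m$ from $R$, because $\kappa_m$ cancels the contribution of the types outside $E$.

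Suppose that some $x_m$ is nonzero. Then $X$ has at most countably many zeros in $[0,1]$, so $X(\psi)\ne0$ almost everywhere on $E$. Thus $z=0$ and $y=\sgn X(\psi)$ almost everywhere on $E$. Player~2's ex ante payoff is then
\[
\sum_mx_mH_m=-\int_E|X(\psi)|\dif\lambda_1<0,
\]
although he can secure $0$. So $x_m=0$ for all $m$.

It follows that $H_m=0$ for all $m$, since otherwise $x_m=\pm\lambda_2(S_m)$. Letting $m\to\infty$ and using $\mu(\{1\})=0$ gives $\int_Ez\dif\lambda_1=0$. Write $y=\hat y(\psi)$ on $E$. Then $\int r^m\hat y(r)\dif\mu(r)=0$ for all $m\ge1$. By the Weierstrass theorem, $r\hat y(r)=0$ for $\mu$-almost all $r$. Since $\mu(\{0\})=0$, we get $y=0$ almost everywhere on $E$.

So almost every type in $E$ plays $\frac12a+\frac12b$. This mixture always earns $0$, while $c$ earns the probability that player~2 plays $D$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:2}]
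For a strategy $\rho_2$, put $x_m=\int_{S_m}\rho_2(\In|\cdot)\dif\lambda_2$. If $x\ne0$, let $v$ be the nonnegative unit vector in $\ell^2$ proportional to $(2^{-m}x_m)_m$. Then $v\cdot\xi=\sum_mv_m\xi_m$ is standard normal under $P$. The types in $E$ for which $a$ is a best response to $\rho_2$ form the set
\[
H(v)=\{v\cdot\xi\ge v\cdot\eta\},\qquad\text{with}\quad P(H(v))=\Phi(-v\cdot\eta)<\tfrac12.
\]
Almost all of these types strictly prefer $a$.

Fix an equilibrium $\sigma$, and let $Y=\int_E\sigma_1(a|\cdot)\dif P$. Types outside $E$ play $b$, so a type in $S_m$ earns $\lambda_1(E)(\Phi(-2r_m)-Y)$ from $\In$. Suppose that the vector $x$ of $\sigma_2$ is nonzero, and let $m$ be the least index with $x_m>0$. By the Cauchy--Schwarz inequality, $v\cdot\eta\le r_m$. Hence
\[
Y=\Phi(-v\cdot\eta)\ge\Phi(-r_m)>\Phi(-2r_m).
\]
The types in $S_m$ then strictly prefer $\Out$, a contradiction. So $x=0$, which requires $Y\ge\Phi(-2r_m)$ for every $m$. Therefore $Y\ge\frac12$, and the set $B=\{t_1\in E:\sigma_1(a|t_1)>0\}$ has $P(B)\ge\frac12$.

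Suppose that $\sigma$ is perfect. The completely mixed strategies of player~2 give nonnegative unit vectors $v^k$ such that almost every point of $B$ lies in $H(v^k)$ for all large $k$. Thus $P(B\setminus H(v^k))\to0$. Since $P(H(v^k))<\frac12\le P(B)$, it follows that
\[
P\bigl(B\,\triangle\,H(v^k)\bigr)\to0\qquad\text{and}\qquad v^k\cdot\eta\to0.
\]
All coordinates of $\eta$ are positive, so each coordinate of $v^k$ tends to $0$, and $v^k\to0$ weakly in $\ell^2$. By Bessel's inequality, $(\int_B\xi_m\dif P)_m$ belongs to $\ell^2$. Hence $\int_Bv^k\cdot\xi\dif P\to0$. By the Cauchy--Schwarz inequality, $\int_{H(v^k)}v^k\cdot\xi\dif P\to0$ as well. But the last integral equals
\[
(2\pi)^{-1/2}\exp\bigl(-(v^k\cdot\eta)^2/2\bigr),
\]
which tends to $(2\pi)^{-1/2}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:3}]
Fix an equilibrium, and define $x_m$ as in the previous proof. Suppose that $x\ne0$, and let $m$ be the least index with $x_m>0$. On $E_1\cup\cdots\cup E_m$ we have $d_l>0$ for all $l\ge m$, so these types play $a$. Then $b$ has probability at most $\delta_m$, and the types in $S_m$ strictly prefer $\Out$, a contradiction.

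Hence $x=0$. This requires the probability of $b$ to be at most $2\delta_m$ for every $m$, so that probability is zero. Finally, $\int d_m\dif\lambda_1=\frac12\delta_m(1-\delta_m)-\delta_m<0$. Always playing $a$ earns $\sum_mx_m\int d_m\dif\lambda_1$ against a strategy with vector $x$. This is never positive, and it is negative when $x\ne0$. Always playing $b$ earns $0$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:appl}}

\begin{proof}[Proof of Theorem~\ref{thm:signal}]
We start with three estimates.

First, $h_m(t)\ne h_{m+1}(t)$ only if $t\in[j/\sqrt{m+1},\,j/\sqrt m)$ for some positive integer $j\le\sqrt{m+1}$. These integers sum to at most $m+1$, and $m^{-1/2}-(m+1)^{-1/2}\le\frac12m^{-3/2}$. So the Lebesgue measure of the set of disagreement satisfies
\begin{equation}
\label{eq:slow}
\bigl|\{h_m\ne h_{m+1}\}\bigr|\le\frac{m+1}{2m^{3/2}}\le\frac1{\sqrt m}.
\end{equation}
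Second, the primitive $\int_0^th_m$ takes values in $[0,1/\sqrt m]$. Integration by parts gives
\begin{equation}
\label{eq:osc}
\Bigl|\int_0^1t^kh_m(t)\dif t\Bigr|\le\frac1{\sqrt m}\qquad\text{for all }k\ge1.
\end{equation}
Third, there are $2l$ types of level $l$, and
\begin{equation}
\label{eq:tail}
\sum_{l\ge m+2}2l\,p_l=2C\sum_{l\ge m+2}\frac{100^{-l}}{(l-1)!}\le\frac2{99}\,p_{m+1}\le\frac1{10}\,p_{m+1}.
\end{equation}

Fix a Nash equilibrium. For the receiver's response to $\In$, let $y(t)$ be the probability of $a$ minus that of $b$, and let $z(t)$ be the probability of $c$. Put
\[
\Gamma(k,e)=\int_0^1t^k\bigl(e\,y(t)+z(t)\bigr)\dif t.
\]
Since $s$ and $t$ are independent, type $(m,k,e)$ earns $\frac1m\bigl(\Gamma(k,e)-4/\sqrt m\bigr)$ from $\In$.

\paragraph{No type in $S$ chooses $\In$.} Suppose otherwise, and let $(m,k,e)$ have the lowest level among the types that choose $\In$ with positive probability. Then $\Gamma(k,e)\ge4/\sqrt m>4/\sqrt{m+1}$, so type $(m+1,k,e)$ chooses $\In$ with probability one. By \eqref{eq:tail}, levels $m$ and $m+1$ together have conditional probability at least $10/11$ given $\In$, whatever the value of $t$.

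Given $t$ and a type of level $l$, the expected state is $\frac45h_l(t)$. Hence, wherever $h_m(t)=h_{m+1}(t)$,
\[
h_m(t)\,\bE[\omega\,|\,t,\In]\ge\frac45\Bigl(\frac{10}{11}-\frac1{11}\Bigr)=\frac{36}{55}>\frac12.
\]
Since $\In$ has positive probability, the receiver optimizes after it. So $y(t)=h_m(t)$ and $z(t)=0$ for almost all such $t$. On the remaining set we use $|e\,y+z|\le1$. By \eqref{eq:slow} and \eqref{eq:osc},
\[
\Gamma(k,e)\le\frac1{\sqrt m}+\frac2{\sqrt m}<\frac4{\sqrt m},
\]
a contradiction.

\paragraph{The receiver mixes $a$ and $b$ equally.} Every type in $S$ chooses $\Out$, so $\Gamma(k,e)\le4/\sqrt m$ for all $m\ge k$. Thus $\Gamma(k,e)\le0$ for all $k\ge1$ and both signs $e$. Adding the inequalities for the two signs gives $z=0$ almost everywhere. Then $\int_0^1t^ky(t)\dif t=0$ for all $k\ge1$, so $y=0$ almost everywhere.

Conversely, $\Out$ together with $y=z=0$ is a Nash equilibrium. Under any belief, the response $\frac12a+\frac12b$ earns $0$, while $c$ earns $\frac12$. So this response is optimal for no belief.
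\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Construct $\sigma$ as in Subsection~\ref{sec:limits}. Almost every type is settled, by Lemma~\ref{lem:limit}(c). For each $j$, the finitely many factors $\psi_j$ that occur in the expansions of the functions $w_i(a,\cdot)$ satisfy $(*)$. Thus $\sigma$ is perfect by Lemma~\ref{lem:perfect}, and ex ante admissible by Lemma~\ref{lem:exante}.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Bajoori, E., J. Flesch and D. Vermeulen (2016). Behavioral perfect equilibrium in Bayesian games. \emph{Games and Economic Behavior} 98, 78--109.
\item Balder, E. J. (1988). Generalized equilibrium results for games with incomplete information. \emph{Mathematics of Operations Research} 13, 265--276.
\item Blume, L., A. Brandenburger and E. Dekel (1991). Lexicographic probabilities and equilibrium refinements. \emph{Econometrica} 59, 81--98.
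\item Carbonell-Nicolau, O. (2021). Perfect equilibria in games of incomplete information. \emph{Economic Theory} 71, 1591--1648.
\item Chen, E., L. Qiao, X. Sun and Y. Sun (2019). Robust perfect equilibrium in large games. arXiv:1912.12908.
\item Dynkin, E. B. and I. V. Evstigneev (1976). Regular conditional expectations of correspondences. \emph{Theory of Probability and Its Applications} 21, 325--338.
\item Fabbri, F. and S. Moroni (2024). Dynamic games with noisy informational asymmetries. Working paper.
\item Greinecker, M., M. Meier and K. Podczeck (2026). Sequential equilibria in a class of infinite extensive form games. arXiv:2604.25784.
\item Harris, C., P. Reny and A. Robson (1995). The existence of subgame-perfect equilibrium in continuous games with almost perfect information: A case for public randomization. \emph{Econometrica} 63, 507--544.
\item He, W. and Y. Sun (2019). Pure-strategy equilibria in Bayesian games. \emph{Journal of Economic Theory} 180, 11--49.
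\item He, W., Y. Sun and H. Xu (2026). Monotone equilibrium, admissibility and perfection. arXiv:2509.01358, version of July 2026.
\item Hellman, Z. (2014). A game with no Bayesian approximate equilibria. \emph{Journal of Economic Theory} 153, 138--151.
\item Khan, M. A., K. P. Rath and Y. Sun (1999). On a private information game without pure strategy equilibria. \emph{Journal of Mathematical Economics} 31, 341--359.
\item Kohlberg, E. and J.-F. Mertens (1986). On the strategic stability of equilibria. \emph{Econometrica} 54, 1003--1037.
\item Kreps, D. M. and R. Wilson (1982). Sequential equilibria. \emph{Econometrica} 50, 863--894.
\item Manelli, A. M. (1996). Cheap talk and sequential equilibria in signaling games. \emph{Econometrica} 64, 917--942.
\item Milgrom, P. R. and R. J. Weber (1985). Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10, 619--632.
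\item Myerson, R. B. and P. J. Reny (2020). Perfect conditional $\varepsilon$-equilibria of multi-stage games with infinite sets of signals and actions. \emph{Econometrica} 88, 495--531.
\item Radner, R. and R. W. Rosenthal (1982). Private information and pure-strategy equilibria. \emph{Mathematics of Operations Research} 7, 401--409.
\item Rath, K. P. (1998). Perfect and proper equilibria of large games. \emph{Games and Economic Behavior} 22, 331--342.
\item Samet, D. (1984). Vector measures are open maps. \emph{Mathematics of Operations Research} 9, 471--474.
\item Selten, R. (1975). Reexamination of the perfectness concept for equilibrium points in extensive games. \emph{International Journal of Game Theory} 4, 25--55.
\item Simon, L. K. and M. B. Stinchcombe (1995). Equilibrium refinement for infinite normal-form games. \emph{Econometrica} 63, 1421--1443.
\item Simon, R. S. (2003). Games of incomplete information, ergodic theory, and the measurability of equilibria. \emph{Israel Journal of Mathematics} 138, 73--92.
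\end{list}

\end{document}
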